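# Sinkless orientation and tree coloring have online locality $\Theta(2^{\log^* n})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbari et al. asked whether randomized LOCAL, SLOCAL, dynamic-LOCAL and online-LOCAL are equally strong for locally checkable labeling problems (LCLs) on unrooted trees. We show that they are not. Sinkless orientation and 3-coloring of trees have locality $\Theta(2^{\log^* n})$ in online-LOCAL and dynamic-LOCAL. Every LCL on forests has deterministic locality $O(2^{\log^* n})$, $\Theta(\log n)$ or $n^{\Omega(1)}$, with the same class in both models. We also determine the trade-off between locality and the number of colors for online coloring of bipartite graphs, except for very small palettes. The algorithms rest on one principle: each node copies an offline solution of a past snapshot of the graph, and nearby nodes can nearly agree on which snapshot to use.

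## 1. Introduction

In the online-LOCAL model [1], an online algorithm sees the radius-$T$ neighborhood of each node before labeling it. Akbari et al. [1] proved that this model is essentially no stronger than the distributed LOCAL model for LCLs on paths, cycles and rooted regular trees. Their last two open questions were the following, and they called the first one the key question.

- Does randomized-LOCAL ≈ SLOCAL ≈ dynamic-LOCAL ≈ online-LOCAL hold for LCLs on unrooted trees?
- What is the trade-off between locality and the number of colors in online-LOCAL?

Randomized online-LOCAL was later shown to simulate quantum-LOCAL and all non-signaling algorithms [2]. It has since become a main tool for distributed quantum lower bounds.

### Previous results

**Sinkless orientation** asks for an orientation in which every node of degree at least 3 has an outgoing edge. Its locality is $\Theta(\log\log n)$ in randomized LOCAL and deterministic SLOCAL, and $\Theta(\log\log\log n)$ in randomized SLOCAL, already on trees (see [4]). To our knowledge, the SLOCAL algorithms were also the best online-LOCAL algorithms. Brandt and Göttlicher [8] proved the first superconstant lower bound in randomized online-LOCAL, namely $2^{\Omega(\log^* n)}$.

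**Three-coloring of trees** has locality $\Theta(\log n)$ in LOCAL. For a sufficiently large constant degree, the lower bound also holds for randomized, quantum and non-signaling algorithms [14, 20].

**Classification.** Dhar et al. [19] classified LCLs in online-LOCAL on rooted regular trees, on unrooted regular trees above $\log n$, and on general trees above $\sqrt n$. D'Amore and Lievonen [18] proved a gap between $O(\log n)$ and $n^{\Omega(1)}$ on general trees for quantum-LOCAL. The sublogarithmic region on unrooted trees remained open.

**Coloring bipartite graphs** takes $\Theta(\log n)$ colors at locality 0 [5, 21]. With three colors the locality is $\Theta(\log n)$ in online-LOCAL [1, 11] and in dynamic-LOCAL [7].

### New results

**Theorem 1.**

(a) On forests of arbitrary degree, sinkless orientation and 3-coloring have deterministic dynamic-LOCAL and online-LOCAL algorithms of locality $O(2^{\log^* n})$.

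(b) Let $\Delta\ge3$. Suppose a randomized online-LOCAL algorithm of locality $T$ finds a sinkless orientation, or a $\Delta$-coloring, of every $n$-node tree of maximum degree $\Delta$ with probability at least $1/2$. Then
$$T+2\ge 2^{\log^* n-\log^*\Delta-C}$$
for an absolute constant $C$.

(c) On arbitrary graphs, sinkless orientation has deterministic online-LOCAL locality $2^{O(\log^* n)}$.

So the answer to the key question is no. Three-coloring of trees drops from $\log n$ in randomized and quantum LOCAL to below every fixed iterate of the logarithm. Part (c) shows that the bound of [8] is optimal up to the constant in the exponent, so no substantially better quantum lower bound for sinkless orientation can come from online-LOCAL. Part (b) fixes that constant on trees, and by [2] gives a quantum-LOCAL lower bound of $\Omega(2^{\log^* n})$.

**Theorem 2.** Let $\Pi$ be an LCL, possibly with inputs, that is solvable on all forests of maximum degree at most $\Delta$. Its deterministic online-LOCAL locality on these forests is
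$$O(2^{\log^* n}),\qquad \Theta(\log n),\qquad\text{or}\qquad n^{\Omega(1)}.$$
It lies in the same class in dynamic-LOCAL. The first two classes together consist of exactly the problems with deterministic LOCAL locality $O(\log n)$.

**Theorem 3.** Let $1\le j<\log^* n$ and $0<\varepsilon\le 1$. On arbitrary graphs, with chromatic number $\chi$, the following can be computed in dynamic-LOCAL and online-LOCAL:

(a) a coloring with $2\cdot3^j\chi$ colors, deterministically, with locality $O(2^j\log^{(j)}n)$;

(b) a coloring with $O(3^j\chi\log^{(j)}n)$ colors, deterministically, with locality $O(2^j)$;

(c) an independent set of expected size at least $1-\varepsilon$ times the maximum, with locality $O(2^{\log^* n}/\varepsilon)$.

**Corollary 4.** For $10^{\log^* n}\le k\le n$, the online-LOCAL locality $T$ of $k$-coloring bipartite graphs satisfies $T+1=\Theta(2^{\log^* n-\log^* k})$.

### Sources of the ideas

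Choosing a snapshot turns out to be a version of the *interior point problem* of differential privacy. Lemma 5 adapts the recursions of [6, 9]. The mirrored construction in Lemma 11 is modeled on the lower bound of Cohen et al. [13].

The games in Section 7 follow Marks's determinacy method [22] and were suggested by its hyperfinite version [16]. Lemma 10 is a variant of the amnesiac algorithms of [2]. Lemma 8 is a finite relative of arguments about Borel asymptotic dimension [17, 23]. The states in Section 6 follow Chang and Pettie [12].

## 2. Models

We write $B(v,r)$ for the ball of radius $r$ around $v$, and $[K]=\{0,\dots,K-1\}$. The $j$-fold iterates of $2^x$ and $\log_2x$ are $\exp^{(j)}$ and $\log^{(j)}$. We let $\log^*x$ be the least $j$ with $\exp^{(j)}(1)\ge x$. Algorithms know $n$, and their computation is unrestricted.

In **online-LOCAL**, an adversary queries the nodes of an $n$-node graph one at a time. The algorithm sees the subgraph induced by the radius-$T$ balls around the queries so far, and must irrevocably label the current query. Nodes are named in order of appearance. Against a randomized algorithm, the graph and the order are fixed in advance.

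In **dynamic-LOCAL**, nodes and edges are inserted one at a time, so there are at most $n^2$ updates. The algorithm maintains a solution. It may change labels only within distance $T$ of the nodes touched by the current update.

We use two simple facts.

1. A dynamic algorithm of locality $T$ gives an online algorithm of locality $T+1$ [1]. Feed it each node and edge when first seen. After $v$ is queried, no update touches $B(v,T)$.
2. A dynamic algorithm of locality $T$, followed by an $r$-round deterministic LOCAL algorithm, is a dynamic algorithm of locality $T+r$. The insertion order supplies the identifiers.

## 3. Choosing snapshots

A *clock* of length $h$ on a graph assigns to each node $v$ a sequence $a_v(0),\dots,a_v(h)\in[K]$ such that
$$a_v(i)\le a_u(i+1)\qquad\text{whenever } \operatorname{dist}(u,v)\le1 \text{ and } i<h.$$
In particular, each sequence is nondecreasing. A *selector* maps each nondecreasing sequence $a$ to an integer between $a(0)$ and $a(h)$. Applied to a clock, it gives a value $s_v$ at each node.

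**Lemma 5.**

(a) For $0<\varepsilon\le1$ there is a random selector with $h\le28\cdot2^{\log^*K}/\varepsilon$ and the following property. For every clock and every connected node set $U$ with pairwise distances at most $d$,
$$\Pr[s\text{ is not constant on }U]\le\varepsilon d.$$

(b) Let $K\le\exp^{(j)}(q)$. There are deterministic selectors that also output a *type*, such that adjacent nodes of equal type select the same value. One has $q3^j$ types and $h=2^{j+1}-2$. Another has $2\cdot3^j$ types and $h=2^j(q+2)-2$.

*Proof.* **The recursive step.** Given a selector of length $h'$ for $[K]$ and an integer $M\ge1$, we build a selector of length $2c$ for $[2^K]$, where $c=h'+M$.

For $l\in[K]$, a *block of level $l$* is a set $\{b2^{l+1},\dots,(b+1)2^{l+1}-1\}$. Its three *candidates* are its first point, the first point of its upper half, and its last point. For an interval $I\subseteq[2^K]$, let $\rho(I)$ be the least level of a block containing $I$.

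Fold each sequence about its middle:
$$I_v(i)=[\,a_v(c-i),\,a_v(c+i)\,],\qquad 0\le i\le c.$$
If $\operatorname{dist}(u,v)\le1$ and $i<c$, then $I_v(i)\subseteq I_u(i+1)$. Hence $a'_v(i)=\rho(I_v(i+1))$, for $0\le i\le h'$, is a clock with values in $[K]$. Apply the given selector to it, obtaining a level $l_v$.

Since $l_v\ge a'_v(0)$, a block $D_v$ of level $l_v$ contains $I_v(1)$. These blocks have two properties.

- *If $u,v$ are adjacent and $l_u=l_v$, then $D_u=D_v$.* Both blocks contain $I_v(0)$.
- *The interval $I_v(h'+1)$ contains a candidate of $D_v$.* The interval meets $D_v$. If it is not contained in $D_v$, it contains an endpoint of $D_v$. Otherwise its $\rho$-value is exactly $l_v$, because $l_v\le a'_v(h')$. Then either it meets both halves of $D_v$, or $l_v=0$ and every point of $D_v$ is a candidate.

Choose $\theta$ uniformly from $\{h'+1,\dots,c\}$, independently of the given selector and shared by all nodes. Let $s_v$ be the first candidate of $D_v$ in $I_v(\theta)$.

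Suppose $l_v$ is constant on $U$. Then so is $D_v$. For a candidate $y$, let $i_v(y)$ be the least $i$ with $y\in I_v(i)$, or $c+1$ if there is none. It changes by at most 1 along an edge. So the nodes of $U$ disagree on whether $y\in I_v(\theta)$ for at most $d$ values of $\theta$. The tests for the first two candidates determine $s_v$. The step therefore adds at most $2d/M$ to the probability of disagreement.

**(a)** Start with the trivial selector for $[1]$, of length 0. Apply the step $L=\log^*K$ times, with $M_i=\lceil6(3/2)^i/\varepsilon\rceil$ for $i=0,\dots,L-1$. The disagreement probability is at most $\sum_i2d/M_i\le\varepsilon d$. The length is
$$\sum_{i<L}2^{L-i}M_i\le\frac{7\cdot2^L}{\varepsilon}\sum_{i\ge0}(3/4)^i=\frac{28\cdot2^L}{\varepsilon}.$$

**(b)** Apply the step $j$ times with $M=1$, each time appending the index of the chosen candidate to the type. By the first property, adjacent nodes of equal type continue to agree. There are two starting selectors for $[q]$.

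The first has length 0 and uses $a_v(0)$ as both value and type.

The second has length $q$ and selects $s_v=\max_i(a_v(i)-i)$. The maximum is attained at some $i<q$. For a neighbor $u$ we get $s_u\ge a_u(i+1)-(i+1)\ge s_v-1$. Adjacent values thus differ by at most 1, and the parity of $s_v$ serves as the type. ∎

**The clock of a dynamic graph.** Number the updates from 0. The *snapshot* $G_s$ is the graph just after update $s$. Let $t(u)$ be the last update that touched $u$, and in the current graph put
$$a_v(i)=\max\{t(u):u\in B(v,i)\}.\tag{1}$$
This is a clock with values in $[n^2]$.

**Observation 6.** Apply a fixed selector of length $h$ to this clock after each update. Then $v$ belongs to $G_{s_v}$ and has exactly the same incident edges there as in the current graph. An update changes $s_v$ only if it touches $B(v,h)$.

Indeed, $s_v$ lies between $t(v)$ and the present, and it depends only on $a_v(0),\dots,a_v(h)$.

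## 4. Arbitrary graphs

**Proof of Theorem 3.** For (a) and (b), fix an optimal coloring of each snapshot when it appears. Use Lemma 5(b) with $K=n^2$ and $q=O(\log^{(j)}n)$. Node $v$ outputs its type together with its color in $G_{s_v}$. Adjacent nodes of equal type use the same snapshot, and they are adjacent in it by Observation 6. So the coloring is proper. The two selectors give the two stated bounds.

For (c), fix a maximum independent set $J_s$ of each snapshot. Draw one selector from Lemma 5(a), with parameter $\varepsilon/4$. Let $W_s$ be the set of nodes $v$ such that all of $B(v,1)$ selects $s$. Define $W'_s$ in the same way using $B(v,2)$. Output $J=\bigcup_s(J_s\cap W_s)$, which is independent by Observation 6.

Let $J^*$ be a maximum independent set of the current graph. Each node of $W'_s$ has the same neighbors in $G_s$ as now, and they all lie in $W_s$. Hence $(J_s\setminus W_s)\cup(J^*\cap W'_s)$ is independent in $G_s$. Optimality of $J_s$ gives $|J_s\cap W_s|\ge|J^*\cap W'_s|$. Each node lies in some $W'_s$ with probability at least $1-\varepsilon$. Summing over $s$ gives $\mathbb E|J|\ge(1-\varepsilon)|J^*|$. ∎

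**Proof of Corollary 4.** The lower bound is Theorem 1(b) with $\Delta=k$. For the upper bound, take the least $j\ge1$ with $\log^{(j)}n\le\sqrt k$. Then $j\le\log^*n-\log^*k+O(1)$. Theorem 3(b) uses $O(3^{\log^*n}\sqrt k)$ colors, which is at most $k$ for large $n$. ∎

**Proof of Theorem 1(c).** Let $L=\log^*(n^2)$, $m=3^L$ and $r=m+1$.

We first increase the degrees by clustering, as in [4]. Greedily choose a maximal set of centers at pairwise distance greater than $2r$. Assign each node to its nearest center, breaking ties by order of selection. Each cluster is connected, has radius at most $2r$, and contains the $r$-ball around its center.

A cluster containing a cycle or a node of degree at most 2 can be oriented internally without violating any constraint. Every other cluster is a tree with at least $2^r$ nodes, and hence with at least $2^r$ leaving edges. It needs one of these to point outward, since it can then orient its internal edges toward that one.

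Each such cluster nominates exactly $2^r$ leaving edges. An edge nominated from only one side points away from that side. The edges nominated from both sides form a multigraph $H$ on the clusters, of maximum degree at most $2^{m+1}$. It remains to give an outgoing edge to each node of $H$ of degree exactly $2^{m+1}$.

We do this dynamically on $H$. Orient each snapshot so that all in-degrees and out-degrees are at most $2^m$, using Euler tours. By König's edge-coloring theorem, its arcs can be colored with $1,\dots,2^m$ so that each node has at most one incoming and one outgoing arc of each color. A node of full degree has an outgoing arc of every color.

Replace $B(v,i)$ by $B(v,2i)$ in (1), which gives a clock on the square of $H$. Apply the first selector of Lemma 5(b) with $q=1$ and $j=L$. Its types are $0,\dots,m-1$, and nodes of equal type within distance 2 use the same snapshot.

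A full-degree node of type $i$ claims its outgoing arcs of colors $1,\dots,2^i$ in its own snapshot. Two nodes of equal type never claim the same edge. An edge claimed twice goes to the smaller type.

The type-$i'$ neighbors of a node $v$ share a snapshot, so together they claim at most $2^{i'}$ edges at $v$. If $v$ has type $i$, it loses at most $\sum_{i'<i}2^{i'}<2^i$ claims, and so keeps an outgoing edge. Unclaimed edges are oriented by identifiers.

This dynamic algorithm has locality $O(2^L)$ on $H$. To answer an online query, run the greedy center selection on all unprocessed nodes within distance $O(r2^L)$. Then feed the newly determined nodes and edges of $H$ to the dynamic algorithm. No later update of $H$ is close enough to affect the query's cluster. The total locality is $O(r2^L)=O(6^{\log^*n})$. ∎

## 5. Forests

An *$\varepsilon$-rooting* assigns weights $w(u,v),w(v,u)\ge0$ to each edge $uv$ such that
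$$\sum_u w(v,u)\le1\ \text{ for each node } v,\qquad w(u,v)+w(v,u)\ge1-\varepsilon\ \text{ for each edge } uv.$$

**Lemma 7.** An $\varepsilon$-rooting of a forest can be maintained deterministically with locality $O(2^{\log^*n}/\varepsilon)$.

*Proof.* Root each tree of each snapshot arbitrarily. For the random selector of Lemma 5(a), compute
$$w(v,u)=\Pr[u\text{ is the parent of }v\text{ in }G_{s_v}].$$
The node inequality is clear. For an edge $uv$, we have $s_u=s_v$ with probability at least $1-\varepsilon$. The edge then belongs to that snapshot, so one endpoint is the parent of the other. ∎

This already gives a sinkless orientation. Take $\varepsilon=1/4$. Every edge $uv$ has an endpoint $v$ with $w(v,u)\ge3/8$, and we direct the edge into such an endpoint. Each node receives at most two edges.

For other problems we need more structure. An *$\ell$-component* of a node set is a connected component under the relation "distance at most $\ell$".

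**Lemma 8.** Fix $\ell\ge1$ and let $\varepsilon=1/(100\ell)$. Given an $\varepsilon$-rooting of a forest $G$, a deterministic LOCAL algorithm finds in $O_\ell(\log^*n)$ rounds a node set $Q$ such that:

- each $\ell$-component of $Q$ has diameter at most $6\ell+1$ in $G$;
- each component of $G-Q$ has diameter at most $4\ell$.

*Proof.* For a path $v_0,\dots,v_k$ with $k\ge1$, add the $k$ edge inequalities and subtract the inequalities of the $k-1$ interior nodes. This gives
$$w(v_0,v_1)+w(v_k,v_{k-1})\ge1-k\varepsilon.\tag{2}$$

**Step 1: root the forest after removing a sparse set of edges.** Call an edge *balanced* if both its weights exceed $2/5$. Every other edge has a unique direction of weight at least $3/5-\varepsilon>1/2$. Orient it in that direction.

Each node has at most one outgoing edge and at most two balanced edges. If it has two balanced edges, its other weights are below $1/5$, and it has no outgoing edge. So the balanced edges form node-disjoint paths whose interior nodes have no outgoing edges.

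Let $g=4\ell+1$. On each maximal balanced path, choose a maximal set of edges at distance at least $g$ from each other and from both ends. This takes $O_\ell(\log^*n)$ rounds [15, 20]. Let $F$ be the set of all chosen edges.

Suppose a maximal balanced path of length $k$ has outgoing edges at both ends. Then the left side of (2) is at most $4/5+2\varepsilon$, so $k\ge20\ell-2\ge2g+1$. Such a path therefore contains an edge of $F$.

Thus removing $F$ cuts the balanced paths into segments of length $O(\ell)$, each having an outgoing edge at no more than one end. Orient each segment toward that end, or toward either end if there is none. Now $G-F$ is a rooted forest.

Edges of $F$ on different balanced paths are also at distance at least $g$. Otherwise the path connecting the two balanced paths would have length $k<g$ and would meet both at interior nodes. The left side of (2) would then be below $2/5$, which forces $k>60\ell$.

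**Step 2: cut the rooted forest.** Take an $r$-round algorithm, with $r=O_\ell(\log^*n)$, that selects on a directed path a maximal set of nodes at pairwise distance greater than $\ell$. Extend each root upward by a virtual path of $O(r+\ell)$ nodes with fresh identifiers.

Mark $v$ if this algorithm, run on the upward path from $v$, selects the $r$-th ancestor of $v$. The decision depends only on $v$ and its first $2r$ ancestors. So along any upward path, the marks are a shifted output of a single run. Consecutive marks are at distance between $\ell+1$ and $2\ell+1$.

Let $Q_0$ be the set of real nodes whose $\ell$-th ancestor is marked. Let $Q$ consist of $Q_0$ and the endpoints of $F$. Every upward path with $2\ell+1$ nodes meets $Q_0$, which gives the second assertion.

Suppose two nodes of $Q_0$ are within distance $\ell$ in $G-F$. Their $\ell$-th ancestors lie on one upward path, within distance $\ell$ of each other. Both are marked, so they coincide. Hence each $\ell$-component of $Q_0$ in $G-F$, which we call a *group*, has diameter at most $2\ell$.

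Since $g>4\ell$, a group is within distance $\ell$ of at most one edge of $F$. If two nodes of $Q$ are within distance $\ell$ in $G$ and are not in a common group, both are within distance $\ell$ of a common edge of $F$. So each $\ell$-component of $Q$ either is a group or lies within distance $3\ell$ of a single edge of $F$. ∎

**Proof of Theorem 1(a).** Sinkless orientation was done above. For 3-coloring, apply Lemmas 7 and 8 with $\ell=3$. The subgraph induced by $Q$ and its neighbors has components of bounded diameter. In each of them, give color 3 to one side of the bipartition.

These nodes form an independent set, and every uncolored node of $Q$ has only neighbors of color 3. So the uncolored nodes form components of bounded diameter. Color each of them with 1 and 2. The total locality is $O(2^{\log^*n})+O(\log^*n)$. ∎

## 6. Classification of LCLs on forests

We use the node-edge form of LCLs, which is equivalent to the general form up to an additive constant in the locality [3]. Inputs and outputs come from finite alphabets and sit on half-edges. A node constraint lists the allowed multisets of input-output pairs around a node. An edge constraint lists the *compatible* pairs of outputs. We assume $\Delta\ge2$.

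A *fragment* is a finite input-labeled tree in which some half-edges, its *ports*, are left dangling. Ports count toward the degree. A labeling of a fragment is *valid* if it satisfies the constraints of all nodes and all full edges.

A *state* is a set of output labels. Let $\sigma$ be the number of states. *Placing* a state at a port restricts the label of that port to the state.

Suppose outputs are fixed at some nodes, and states are placed at all ports except $p$. The state *emitted* at $p$ is the set of labels compatible with the label of $p$ in some valid labeling that respects these data. Attaching a one-port fragment that emits $z$ has the same effect as placing $z$.

Fix $s$, $T$ and a family $Z$ of states. A *test* consists of a fragment with at most $s$ nodes, a possibly empty set $Q$ of its nodes, and states from $Z$ placed at some ports. The other ports are *free*, and they must belong to nodes at distance greater than $T$ from $Q$. An assignment of outputs to $Q$ is *safe* if:

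- **(S1)** whenever states from $Z$ are placed at all free ports but one, the state emitted at that port belongs to $Z$;
- **(S2)** whenever states from $Z$ are placed at all free ports, a valid labeling respecting all the data exists.

**Lemma 9.** Suppose a deterministic online-LOCAL algorithm of locality $T$ solves $\Pi$ on $n$-node forests, where $n\ge(2\Delta s\sigma)^{\sigma+1}$. Then for some $Z$, every test has a safe assignment.

*Proof.* Suppose not, and let $b=2\Delta s\sigma$. We describe an adversary that works in stages $k=0,\dots,\sigma$.

Before stage $k$, it has a family $Z$ of $k$ states. For each $z\in Z$, it has a stock of at least $b^{\sigma+1-k}$ disjoint one-port fragments that emit $z$, given the algorithm's outputs so far. The nodes carrying their ports are unseen. Initially $Z$ is empty.

In stage $k$, choose a test with no safe assignment, and make $\sigma b^{\sigma-k}$ fresh copies of its fragment. In each copy, realize the placed states by attaching stock fragments, and then query $Q$. The answers violate (S1) or (S2) for some choice of states from $Z$. Realize that choice by attaching more stock fragments.

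Every attachment joins two unseen nodes, so it is consistent with all earlier views. The stage uses at most $\Delta s\sigma b^{\sigma-k}=b^{\sigma+1-k}/2$ stock fragments.

If some copy violates (S2), we have a complete tree whose outputs cannot be extended, and we stop. Otherwise every copy becomes a one-port fragment emitting a state outside $Z$. At least $b^{\sigma-k}$ of them emit the same state, and we add it to $Z$. In stage $\sigma$, the family $Z$ contains every state, so (S2) must be violated.

We have used at most $\sum_k s\sigma b^{\sigma-k}\le n/2$ nodes, and each tree has at most one port. Close the ports with leaves and pad with isolated nodes. The algorithm fails on the resulting $n$-node forest. ∎

**Proof of Theorem 2.** Let $T(n)$ be the optimal deterministic online-LOCAL locality.

**The first gap.** Suppose that for some $n_0$, the hypothesis of Lemma 9 holds with $T=T(n_0)$, $\ell=2T+2$ and $s=\Delta^{8\ell}$. If there is no such $n_0$, then $T(n)=\Omega(\log n)$. Otherwise $T$, $\ell$ and $Z$ are constants, and we solve instances of every size as follows.

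Compute $Q$ by Lemmas 7 and 8. For each $\ell$-component $S$ of $Q$, take the fragment formed by the nodes within distance $T+1$ of $S$. These fragments are connected and pairwise disjoint, and each has at most $s$ nodes. Their ports are at distance $T+1$ from $S$. So each is a test with all ports free. Give $S$ a safe assignment.

We claim that these outputs extend to a solution. Regard every node outside these fragments as a one-node test with empty query set. The forest is now partitioned into safe fragments. For the analysis, root each tree of fragments arbitrarily. By (S1) and induction from the leaves, every non-root fragment emits a state in $Z$ toward its parent. By (S2), the root has a valid labeling. This labeling extends downward by the definition of emitted states.

The components of $G-Q$ have bounded diameter and interact only through the fixed outputs on $Q$. So each can find its own completion by brute force. This is a dynamic-LOCAL algorithm of locality $O(2^{\log^*n})$.

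**The second gap.** Suppose that for some $n_0$, the hypothesis of Lemma 9 holds with $T=T(n_0)$ and $s=4T+6$. If there is no such $n_0$, then $T(n)=\Omega(n^{1/(\sigma+1)})$. Otherwise we give an $O(\log n)$-round LOCAL algorithm. Note that $Z\neq\emptyset$, by (S1) for a single node with one port.

We use the rake-and-compress decomposition [10, 12]. In $O(\log n)$ rounds it partitions a forest into $O(\log n)$ layers. Each component of a layer is one of the following:

- a single node with at most one edge to higher layers;
- a path with between $2T+3$ and $4T+6$ nodes, with one edge to higher layers at each end and none elsewhere.

Process the layers upward. Each component is a test. Its downward ports carry the states already received, and its upward ports are free. A single node with an upward port sends its emitted state, which is in $Z$.

A path fixes a safe output at a middle node. At each end it sends the state emitted when an arbitrary member of $Z$ is placed at the other end. This state is in $Z$ by (S1). The fixed middle node separates the two halves, so any two labels from the two sent states can be accommodated simultaneously.

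Now label the layers downward, using (S2) at nodes with no upward port. This takes $O(\log n)$ rounds.

Finally, LOCAL algorithms are dynamic-LOCAL algorithms, and dynamic-LOCAL algorithms are online-LOCAL algorithms. All assertions follow. ∎

## 7. The lower bound

We prove Theorem 1(b), even when a proper $\Delta$-edge-coloring is given as input. We may assume $T\ge1$.

Consider the following problem. Each node of degree $\Delta$ outputs a color in $\{1,\dots,\Delta\}$. A *conflict* is an edge of color $i$ whose endpoints both output $i$. A $\Delta$-coloring has no conflicts. Neither does the labeling in which each node outputs the color of an outgoing edge of a sinkless orientation. So it suffices to force a conflict.

We first remove the algorithm's memory of unrelated queries. We then construct a schedule on which $\Delta$ strategies can run together, each forbidding one output at a common node.

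### 7.1 Removing global memory

Let $\mathbb T$ be the infinite $\Delta$-regular tree with a proper $\Delta$-edge-coloring. Automorphisms are required to preserve colors. Two nodes are *linked* if their distance is at most $2T+1$. A *cluster* of a finite node set is a component under this relation. The clusters of the queries correspond to the components of the visible graph.

The *pattern* of an ordered cluster is defined recursively. It consists of the last node and the unordered set of patterns of the clusters of the remaining nodes. In a query sequence, the *pattern of a query* $v$ is the pattern of its cluster in the prefix ending at $v$. Every subpattern is the pattern of its own last query. A pattern does not record how queries were interleaved between clusters while those clusters were separate.

An *$m$-rule* assigns a color to each pattern with at most $m$ nodes, invariantly under automorphisms. It is *correct* if it creates no conflict on any sequence of at most $m$ distinct queries in $\mathbb T$.

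**Lemma 10.** There is an absolute constant $C_0$ with the following property. Suppose a randomized algorithm of locality $T$ avoids conflicts on $n$-node trees with probability at least $1/2$, and $n\ge\exp^{(C_0)}(\Delta+T+m)$. Then a correct $m$-rule exists.

*Proof.* Suppose no correct rule exists. List the patterns with at most $m$ nodes, up to automorphism, as $P_1,\dots,P_p$ in order of nondecreasing size. Each lies within distance $m(2T+1)$ of its last node, so $p\le\Delta^{O(m^2T)}$. Put $\beta=m\Delta+1$ and $c_k=\beta^{p-k}$.

An adaptive adversary processes $k=1,\dots,p$ and builds $\Delta c_k$ disjoint copies of $P_k$. To build one, it takes stocked copies of the immediate subpatterns, adds nodes to complete the $T$-ball of the last node as in $\mathbb T$, and queries that node. The visible regions of these subpatterns are disjoint and nonadjacent in $\mathbb T$, so earlier views are respected.

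At least $c_k$ of the copies receive the same answer. The adversary stocks these and calls that answer $f(P_k)$. The stocks never run out, since $m\Delta\sum_{l>k}c_l<c_k$.

Every query in a stocked copy is labeled according to $f$. Since $f$ is not correct, it produces a conflict between two adjacent queries. The pattern of the later one contains the earlier one, so a stocked copy of that pattern contains a conflict. The adversary thus forces a conflict within $R=\beta^p$ queries, whatever the answers are.

To make the adversary oblivious, guess the $R$ answers uniformly at random and present the corresponding queries. Repeat this independently $\Delta^R$ times on disjoint node sets. Join the resulting components through unseen paths attached at their leaves, and pad to a properly edge-colored $n$-node tree. The construction needs $O(\Delta^RR\Delta^{T+1})$ nodes, which is at most $n$ for a suitable $C_0$.

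Fix the algorithm's coins and the earlier trials. With probability at least $\Delta^{-R}$, the next guess matches the answers that the algorithm would give to the adaptive adversary. So the algorithm avoids conflicts with probability at most $(1-\Delta^{-R})^{\Delta^R}<1/2$. By averaging, this also holds on some fixed instance, a contradiction. ∎

### 7.2 Timetables

A *timetable* of length $h$ on the *slots* $1,\dots,K$ assigns each slot an *owner* in $\{0,\dots,\Delta\}$. It also gives each $i\in\{0,\dots,\Delta\}$ a sequence $\tau_i(1)<\dots<\tau_i(h)$ of slots owned by $i$, such that
$$\tau_i(k)<\tau_j(k+1)\quad\text{for all } i,j \text{ and } k<h,\qquad \tau_0(h)<\tau_i(h)\quad\text{for } i\ge1.\tag{3}$$
The *foreign slots* of $i$ are
$$X_i=\{t:\ \tau_i(1)<t\le\tau_i(h),\ t\text{ is not owned by }i\}.$$

A family of sets is *intersecting* if any two members, equal or not, have a common element.

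**Lemma 11.** For each $L\ge0$ there is a number $K_L$, with $\log^*K_L\le L+\log^*\Delta+O(1)$, that has the following property. Suppose we are given an intersecting family $\mathcal W(i,\tau)$ of subsets of $\{1,\dots,K_L\}$ for each $i\in\{1,\dots,\Delta\}$ and each increasing sequence $\tau$ of $2^L$ slots. Then some timetable of length $2^L$ satisfies $X_i\notin\mathcal W(i,\tau_i)$ for all $i\ge1$.

*Proof.* For $L=0$, take $K_0=\Delta+1$ and $\tau_i(1)=i+1$. Each $X_i$ is empty, so it belongs to no intersecting family.

For the induction step, write $K=K_L$, $h=2^L$ and $b=\Delta4^K+1$. A *level-0 interval* is a single slot. A *level-$l$ interval* consists of one slot, then $b$ intervals of level $l-1$ called its *children*, then one more slot. The new slots form one level-$K$ interval $D_K$.

Thus $K_{L+1}\le(b+2)^K\le2^{3K^2}$. The numbers $y_L=12K_L^2$ satisfy $y_{L+1}\le2^{y_L}$, which gives the bound on $\log^*K_L$.

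We may assume that the given families are closed under supersets. We choose a chain $D_K\supset D_{K-1}\supset\dots\supset D_0$ from the top down, where $D_{l-1}$ is a child of $D_l$. Write $R_l=D_l\setminus D_{l-1}$. Along the way we define families $\mathcal W'$ on $\{1,\dots,K\}$.

Suppose $D_K,\dots,D_l$ have been chosen. For each increasing sequence $\tau$ of $h$ levels with $\tau(1)=l$, let $\hat\tau$ list the $2h$ endpoints of $D_{\tau(1)},\dots,D_{\tau(h)}$ in increasing order. For $X\subseteq\{l+1,\dots,K\}$, call a child $D$ of $D_l$ a *witness* for $(i,\tau,X)$ if
$$D\cup\bigcup_{t\in X}R_t\in\mathcal W(i,\hat\tau).$$
Let $\mathcal W'(i,\tau)$ consist of the sets $X$ with at least two witnesses.

This family is intersecting. Given members $X$ and $X'$, choose distinct witnesses for them. The two corresponding members of $\mathcal W(i,\hat\tau)$ must meet. They can meet only inside some $R_t$ with $t\in X\cap X'$.

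There are at most $\Delta4^K<b$ triples $(i,\tau,X)$. So we can choose a child $D_{l-1}$ that is not the unique witness of any triple. For every $\tau$ with $\tau(1)=l$ and every $X\subseteq\{l+1,\dots,K\}$, this ensures
$$X\notin\mathcal W'(i,\tau)\ \Longrightarrow\ D_{l-1}\cup\bigcup_{t\in X}R_t\notin\mathcal W(i,\hat\tau).\tag{4}$$

Once the chain is complete, apply the induction hypothesis to $\mathcal W'$. It gives a timetable on $\{1,\dots,K\}$ with sequences $\tau_i$ and foreign sets $X_i$. Give every slot of $R_t$ to the owner of $t$, give $D_0$ to owner 0, and use the sequences $\hat\tau_i$.

The left endpoints appear in decreasing order of level, followed by the right endpoints in increasing order of level. So (3) holds for the new sequences. The new foreign slots of $i$ lie in $D_{\tau_i(1)-1}\cup\bigcup_{t\in X_i}R_t$. By (4) and closure under supersets, they do not form a member of $\mathcal W(i,\hat\tau_i)$. ∎

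### 7.3 The games

**Lemma 12.** Let $h=2^L\ge T+2$ and $K=K_L$. There is no correct $2^{K+1}$-rule.

*Proof.* Suppose $f$ is one. We define a game $\Gamma(i,\tau,X)$ for each color $i$, each increasing sequence $\tau$ of $h$ slots, and each $X\subseteq\{\tau(1)+1,\dots,\tau(h)\}$.

Take an edge $xy$ of color $i$ in $\mathbb T$. The *attacker* controls the side containing $x$, and the *defender* controls the side containing $y$. The *depth* of a node is its distance from the endpoint on its own side. Put
$$d_\tau(t)=h-1-|\{k:\tau(k)\le t\}|.$$

1. The attacker *opens* by querying fewer than $2^{\tau(1)}$ nodes on its side, all of depth at least $h-1$.
2. In each slot $t=\tau(1),\dots,\tau(h)$, the attacker moves if $t\in X$, and the defender moves otherwise. The mover queries a possibly empty sequence of at most $2^t$ new nodes on its own side, all of depth at least $d_\tau(t)$.

The attacker wins if $x$ is queried and $f$ labels it $i$. Every play has at most $2^{K+1}$ queries. The game has finite length and perfect information, so one player has a winning strategy. Let $\mathcal W(i,\tau)$ be the family of sets $X$ for which the attacker has one.

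**These families are intersecting.** Suppose $X,X'\in\mathcal W(i,\tau)$ are disjoint. An automorphism of $\mathbb T$ exchanges $x$ and $y$. So we can play a winning attacker for $X$ on the side of $x$ against a winning attacker for $X'$ on the side of $y$.

Each treats the other's opening as the defender's move in slot $\tau(1)$, which is a legal move. Afterward each moves in its own slots, and these are defender slots in the other's game. Nobody moves in the remaining slots.

The two query sequences differ only in the order of the two openings. The openings are at distance at least $2h-1>2T+1$, so they are not linked. Hence every query has the same pattern in both sequences. Both attackers win, so $f$ labels both $x$ and $y$ with $i$. This is a conflict.

**Combining the defenders.** Lemma 11 now gives a timetable for which the defender wins $\Gamma(i,\tau_i,X_i)$ for every $i=1,\dots,\Delta$. Fix a node $v$. Play game $i$ on the edge of color $i$ at $v$, with $x=v$. The $\Delta$ defenders control disjoint branches.

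Let $t^*=\tau_0(h)$. In a slot $t<t^*$ owned by some $i\ge1$ with $t\ge\tau_i(1)$, defender $i$ moves according to its winning strategy. In the other slots before $t^*$, nothing happens. In slot $t^*$, we query $v$.

We check that defender $i$ sees a legal play in which all other queries belong to the attacker.

- By (3), $|d_{\tau_i}(t)-d_{\tau_j}(t)|\le1$. So a query by another defender $j$ in slot $t$ is at distance at least $d_{\tau_j}(t)+1\ge d_{\tau_i}(t)$ from $v$.
- Before slot $\tau_i(1)$ there are fewer than $2^{\tau_i(1)}$ queries, and $d_{\tau_i}=h-1$ during this period. These queries form a legal opening.
- Slot $\tau_i(1)$ is owned by $i$. Every later slot up to $t^*$ that is not owned by $i$ belongs to $X_i$.
- We have $\tau_i(h-1)<t^*<\tau_i(h)$, and $t^*$ is owned by 0. So $t^*\in X_i$ and $d_{\tau_i}(t^*)=0$, which makes the query of $v$ legal.

Every defender wins. So the label of $v$ differs from each of $1,\dots,\Delta$, a contradiction. ∎

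**Proof of Theorem 1(b).** Take $L=\lceil\log_2(T+2)\rceil$ and $m=2^{K_L+1}$. Lemmas 10 and 12 give $n<\exp^{(C_0)}(\Delta+T+m)$. Since $\Delta,T\le K_L$,
$$\log^*n\le\log^*K_L+O(1)\le\log_2(T+2)+\log^*\Delta+O(1).\qquad∎$$

## 8. Open problems

We have not determined whether some LCL on trees has online locality strictly between constant and $2^{\log^*n}$. Theorem 2 is proved only for deterministic algorithms. The exact locality of $k$-coloring bipartite graphs remains open for constant $k\ge4$, although Theorem 3 gives $O(\log^{(j)}n)$ as soon as $k\ge4\cdot3^j$. We also do not know whether Theorem 1(c) extends to the general Lovász local lemma on bounded-degree graphs.
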